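\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ord}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\pp}{\mathfrak p}
\newcommand{\End}{\operatorname{End}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Prym eigenforms in positive characteristic]{Weierstrass Prym eigenforms of genus three and four in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lanneau and Nguyen classified the components of the loci $\Omega E_D(4)$ and $\Omega E_D(6)$ of complex Prym eigenforms with a single zero. We study these loci over an algebraically closed field of characteristic $p>2g-2$. For every such $p$ and every $D$ we decide whether the locus is empty. We count its irreducible components when $p$ is good for $D$, an explicit condition which holds if $D$ is not a square modulo $p$, or if $p>D$.

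The answer differs from the complex one. In genus three, the two components attached to an odd discriminant coincide at a good prime dividing $D$, and for fixed $p\geq7$ they intersect once $D$ is large. At every bad prime the reduction of each Teichm\"uller curve leaves the eigenform locus, and the locus can acquire new components.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Teichm\"uller curves are usually presented through flat geometry, as projections of closed $\mathrm{GL}^+(2,\mathbb R)$-orbits of Abelian differentials. The infinite families constructed by McMullen~\cite{Mc2} in genus $g=3,4$ also have an algebraic description. They come from the loci $\Omega E_D(2g-2)$ of forms with a single zero which are eigenforms for real multiplication by the order $\Ord_D$ on a Prym surface.

Lanneau and Nguyen~\cite{LN1} proved that $\Omega E_D(4)$ is non-empty exactly when $D\equiv0,1,4\bmod8$ and $D\notin\{1,4,9,16\}$. It then has two components if $D$ is odd, and one if $D$ is even. They later showed that $\Omega E_D(6)$ is connected, and non-empty exactly when $D\notin\{1,4,9\}$~\cite{LN2}. See~\cite{LN3} for other strata.

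The algebraic description defines a locus $\Omega E_D(2g-2)_k$ over any algebraically closed field $k$ of odd characteristic $p$. There is no $\mathrm{GL}^+(2,\mathbb R)$-action on it, and the Butterfly moves of~\cite{LN1} are not available. The aim of this paper is to extend the classification to this setting. We call a prime $p>2g-2$ \emph{bad} for $D$ if
\begin{itemize}
\item $g=3$, and either $p\mid D-e^2$ for some integer $e\equiv D\bmod2$ with $e^2<D$, or $D=p^2$;
\item $g=4$, and $p\mid D-e^2$ for some integer $e$ with $e^2<D$.
\end{itemize}
Otherwise $p$ is \emph{good}. Every $p>D$ is good, and so is every $p$ modulo which $D$ is not a square. If $p$ is good then $p^2\nmid D$, as one sees by taking $e=0$ or $e=p$.

\begin{Theorem}\label{th:3}
Let $k$ be algebraically closed of characteristic $p\geq5$, and let $D$ be a discriminant.
\begin{enumerate}
\item $\Omega E_D(4)_k$ is non-empty if and only if $D\equiv0,1,4\bmod8$, $D\notin\{1,4,9,16\}$ and, in case $p=5$, $D\equiv\pm2\bmod5$.
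\item Suppose that it is non-empty and that $p$ is good. If $D$ is odd and prime to $p$, it has exactly two irreducible components. Otherwise it is irreducible.
\item The two components in \textup{(2)} are disjoint if $p>D$. For a fixed $p\geq7$ they intersect, except for finitely many $D$.
\end{enumerate}
\end{Theorem}

Thus the complex count of connected components holds for $p>D$. On the other hand $\Omega E_{17}(4)_k$ is irreducible in characteristic $17$. The same method applies in genus four.

\begin{Theorem}\label{th:4}
Let $k$ be algebraically closed of characteristic $p\geq7$. Then $\Omega E_D(6)_k$ is non-empty if and only if $D\notin\{1,4,9\}$ and, in case $p=7$, $D\equiv3,5,6\bmod7$. If it is non-empty and $p$ is good, it is irreducible.
\end{Theorem}

In both genera, and for all $D$, the locus has pure dimension two and each of its points lifts to characteristic zero (Theorem~\ref{th:smooth}).

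\subsection*{Bad primes}
The forms under consideration, up to scale, fill an open subset of a weighted projective space $\PP$ (Section~\ref{sec:eq}). By the \emph{reduction} of a Teichm\"uller curve at a prime above $p$ we mean the special fibre of its closure in $\PP$. When $p$ is good, this is the closure of one component of the eigenform locus. That property characterizes the good primes.

\begin{Theorem}\label{th:bad}\hfill
\begin{enumerate}
\item Let $p>2g-2$ be bad for $D$. The reduction of any Teichm\"uller curve of $\Omega E_D(2g-2)$, at any prime above $p$, has an irreducible component containing only finitely many eigenforms of discriminant $D$.
\item If $p\equiv3\bmod4$ and $p\geq11$, then $\Omega E_{4p}(4)_k$ and $\Omega E_{8p}(4)_k$ are reducible, although the complex loci are irreducible.
\end{enumerate}
\end{Theorem}

\begin{Remark}
For $p=2g-1$ our classification covers every discriminant. For bad primes $p>2g-1$ we settle non-emptiness, but we do not determine the number of components. In particular we do not know whether the complex count persists at bad primes $p>2g-1$ not dividing $D$. Primes $p\leq2g-2$ are not treated.
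\end{Remark}

\subsection*{Earlier arithmetic results}
The closest work concerns genus two. Bouw and M\"oller~\cite{BM} expressed the singular fibres in terms of cylinder widths, and computed the families for $D=13,17$. Lemma~\ref{lm:rat} is modelled on their normal form. Kumar and Mukamel~\cite{KM} observed in examples that the primes of bad reduction divide $2D\prod_e(D-e^2)/4$, which suggested our definition of bad primes. Bogo and Li~\cite{BL} study Hasse invariants on reductions of Teichm\"uller curves. For components of whole strata in positive characteristic, see~\cite{Str}.

The transfer of connectedness through a smooth compactification goes back to Deligne--Mumford~\cite{DM} and Fulton~\cite{Fu}. We use the complex classification as an input.

\subsection*{Outline}
\begin{enumerate}
\item We write down equations for the curves and their nodal limits. A rational limit is determined by a ratio of residues, and it fails to be nodal for exactly $2g$ values of this ratio.
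\item A crystalline form of period coordinates shows that the space of eigenforms is smooth in mixed characteristic.
\item At a cusp, the ratio of residues is given by the prototype. This tells us which cusps stay nodal modulo $p$.
\item At a good prime, an intersection argument shows that no component of the special fibre lies in the boundary. A comparison of degrees then shows that the compactified special fibre is smooth.
\item For odd $D$ we compare the two components using monodromy and supersingular points.
\item The Cartier operator gives the obstruction at bad primes.
\end{enumerate}

\subsection*{Reader's guide}
Section~\ref{sec:back} collects definitions and quoted results. Sections~\ref{sec:eq} to~\ref{sec:bd} carry out the first four steps, and Section~\ref{sec:cartier} introduces the Cartier operator. Components are counted in Section~\ref{sec:comp}. Existence and bad primes are treated in Section~\ref{sec:exist}, using a family constructed in the Appendix.

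\section{Background and tools}\label{sec:back}

Throughout, $g\in\{3,4\}$ and $p>2g-2$. We put $c=2$ if $g=3$, and $c=1$ if $g=4$.

Fix a prime $\pp$ of $\overline{\mathbb Q}\subset\C$ above $p$. Let $R$ be the strict henselization at $\pp$ of the ring of integers of a number field containing $\mu=\sqrt D>0$, and let $K$ be its fraction field. We enlarge the number field when convenient. Our statements are invariant under extension of algebraically closed fields, so we take $k=\overline\F_p$, the residue field of $R$.

\subsection{Prym curves}
A \emph{Prym curve} over an $R$-scheme is a triple $(X,\rho,z)$. Here $X$ is a family of irreducible nodal curves of arithmetic genus $g$, $z$ is a section through the smooth locus, and $\rho$ is an involution fixing $z$. We require that
\begin{itemize}
\item the bundle $\Omega^-$ of anti-invariant sections of the dualizing sheaf has rank two;
\item locally on the base, the dualizing sheaf has a section $\omega$ with divisor $(2g-2)z$.
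\end{itemize}
The form $\omega$ spans a line subbundle $L\subset\Omega^-$, and has non-zero residues at all nodes. The \emph{Prym variety} $P$ is the identity component of $\ker(1+\rho)$ in $\operatorname{Pic}^0X$. It is a semi-abelian surface whose space of invariant forms is $\Omega^-$. When $X$ is smooth, $P$ has a polarization of degree a power of $2$. We write $\M$ for the stack of smooth Prym curves.

\subsection{Eigenforms}
A \emph{discriminant} is a positive integer $D\equiv0,1\bmod4$. \emph{Real multiplication} on a smooth Prym curve is a self-adjoint embedding $\Ord_D\to\End(P)$ which is \emph{proper}, that is, has saturated image in each geometric fibre. We denote by $\tau$ the image of $\sqrt D\in\Ord_D$, and also its action on cohomology. Its characteristic polynomial is $(X^2-D)^2$.

The locus $\Omega E_D(2g-2)_k$ consists of the pairs $(X,\omega)$ for which some real multiplication preserves $k\omega$. Replacing $\tau$ by $-\tau$, we may assume $\tau\omega=\mu\omega$. Let $\W$ be the $R$-stack of smooth Prym curves with a real multiplication satisfying this equation. The projectivization of our locus is the image of $\W_k$ in $\M_k$.

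The self-adjoint endomorphisms of square $D$ are parametrized by a finite unramified scheme over $\M$. Saturation fails at a prime $\ell$ when a generator of $\Ord_D$ acts on $P[\ell]$ as an integer. This condition is closed, it is also open if $\ell\neq p$, and it forces $\ell^2\mid D$. Hence $\W\to\M$ is unramified and of finite type, and it is finite if $p^2\nmid D$.

Over $\C$ the form $\omega$ determines $\tau$. The components of $\W_\C$ are the Teichm\"uller curves counted in~\cite{LN1,LN2}.

\subsection{Cusps and prototypes}\label{ss:cusps}
A cusp corresponds to a cylinder decomposition. The limit curve is obtained by pinching the core curves, and the residues of $\omega$ are proportional to the widths~\cite{Ma}. As there is a single zero, the limit is irreducible, hence a Prym curve.

A \emph{prototype} is a quadruple of integers $(w,h,t,e)$ with
\[
w,h>0,\qquad 0\leq t<\gcd(w,h),\qquad \gcd(w,h,t,e)=1,\qquad D=e^2+4cwh,
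\]
such that $\xi=(e+\sqrt D)/2w$ satisfies $\xi<c$ and $\xi\neq c/2$. We use the following facts from~\cite[Propositions 4.2, 4.5, 4.6, C.2]{LN1} and~\cite[Proposition 2.2]{LN2}.
\begin{itemize}
\item The cusps with $g$ cylinders are described by the prototypes, and every prototype occurs.
\item In genus four, the ratio of the two widths is $\xi$.
\item In genus three, a prototype with $\xi<1$ gives cusps of Models $A+$ and $A-$, and one with $\xi>1$ gives a cusp of Model $B$. The width of the invariant cylinder divided by the other width is $\xi$ in Model $A+$, and $2/\xi$ in Models $A-$ and $B$.
\item The generator $T=(e+\tau)/2$ acts on the anti-invariant span of the core curves by a matrix whose off-diagonal entries are $w$ and $h$, up to factors of $2$.
\item A one-cylinder decomposition in genus three has $D=d^2$. It can be scaled so that the cylinder has width $d$ and its boundary saddle connections have integer lengths.
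\end{itemize}

Let $g=3$ and let $D$ be odd. The kernel of the polarization of $P$ corresponds to the radical of the intersection form modulo $2$. The matrices in~\cite[Section 4]{LN1} show that $T$ acts on it by $0$ in Model $A+$, and by $1$ in Models $A-$ and $B$. So $(1+\tau)/2$ acts on it by a scalar $\varepsilon\in\Z/2$, with
\begin{equation}\label{eq:spin}
\varepsilon=\tfrac{1-e}2\ \text{ in Model }A+,\qquad \varepsilon=\tfrac{3-e}2\ \text{ in Models }A-\text{ and }B.
\end{equation}
We call $\varepsilon$ the \emph{spin}. It separates the two complex components (compare~\cite[Section 6]{LN1} and~\cite{Za}).

\subsection{Quoted results}
\begin{enumerate}
\item[(Q1)] A homomorphism of semi-abelian schemes over a dense open subset of a normal integral noetherian base extends to the whole base. If it is non-zero, it is non-zero on each fibre~\cite[I.2]{FC}.
\item[(Q2)] An endomorphism of an abelian scheme lifts across a square-zero extension of Artin $R$-algebras with residue field $k$ if and only if its action on the crystal preserves the lifted Hodge filtration~\cite{Me}. Over $k$, the group $H^1_{dR}$ is the Dieudonn\'e module of the $p$-torsion, and Verschiebung extends the Cartier operator~\cite{Od}.
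\item[(Q3)] Consider a generically smooth nodal curve over $\kappa[[q]]$, with nodes of thickness $n_i$. Let $\zeta,\omega$ be sections of its dualizing sheaf, with residues $r_i',r_i$. If $\nabla$ is the Gauss--Manin connection, $\langle\zeta,\nabla\omega\rangle$ has at most a simple pole, with residue $\pm\sum n_ir_i'r_i$~\cite[III.9]{FC}.
\item[(Q4)] A tame cover of $\PP^1$ branched only over $0,1,\infty$ is defined over the algebraic closure of the prime field. Such a cover over $\overline K$ of degree less than $p$ extends, after enlarging $R$, to a tame cover of smooth $R$-curves. The points above $0,1,\infty$ then give disjoint sections~\cite[XIII]{SGA},~\cite{Be}.
\item[(Q5)] Fix a positive definite integral quadratic lattice $\Lambda$ of rank five and a class in $\Lambda/m\Lambda$. Every sufficiently large integer that is primitively represented within this class over all $\Z_\ell$ is so represented over $\Z$~\cite{Mal,JK}.
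\end{enumerate}

\section{Equations of Prym curves}\label{sec:eq}

\subsection{A normal form}
The next statement is an equivariant case of Pinkham's construction~\cite{Pi}. The family for $g=3$ also appears in~\cite{La}.

\begin{Proposition}\label{pr:normal}
Locally on the base, a Prym curve is the completion by one point $z$ of a plane curve
\[
F=x^3+(a_1y^2+a_2)x-y^{g-3}(y^4+a_3y^2+a_4)=0,
\]
with $\rho(x,y)=((-1)^{g+1}x,-y)$ and $\omega=dy/F_x$. The coefficients are unique up to the action of $\Gm$ with weights $(2g-4,2g+2,6,12)$. Conversely, every nodal curve of this form is a Prym curve.
\end{Proposition}

\begin{proof}
Choose a parameter $s$ along $z$ with $\rho^*s=-s$. On a geometric fibre, anti-invariant forms have even order at $z$ and invariant forms have odd order. So exactly two Weierstrass gaps are odd, namely $1$ and $2g-1$. It follows that the semigroup at $z$ is generated by $3$ and $g+1$.

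The polar parts $s^{-j}$, for $j$ a gap, form a basis of $H^1(\Ord_X)$. If $j<2g-1$ is odd, the class of $s^{-j}$ is anti-invariant and orthogonal to $\omega$, hence a multiple of that of $s^{-1}$. If $g=3$, the class of $s^{-4}$ is a multiple of that of $s^{-2}$. We obtain $\rho$-eigenfunctions $y=s^{-3}+\cdots$ and $x=s^{-g-1}+\cdots$ on $X\setminus z$.

The monomials $x^iy^j$ with $i\leq2$ form a basis of the functions on $X\setminus z$. Expanding $x^3$ and completing the cube gives $F$. After this normalization, $x$ and $y$ depend only on the $1$-jet of $s$. The converse follows from adjunction and the same list of gaps.
\end{proof}

Thus $\M$ is a smooth Deligne--Mumford stack of relative dimension three. Its coarse space is open in $\PP=\PP(2g-4,2g+2,6,12)$. The complement is the zero set of the weighted homogeneous polynomial $\Delta$, the norm of $F$ in the finite free $R[a]$-algebra $R[a][x,y]/(F_x,F_y)$. We call a point of $\PP$ \emph{nodal} if its curve has at worst nodes.

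An automorphism fixing $z$ and its tangent space has the form $(x,y)\mapsto(x+b_1y+b_2,\,y+b_3)$. It is trivial, because $F$ contains none of $x^2y$, $x^2$, $y^g$. Hence $\rho$ is determined by $(X,\omega)$.

Since $\omega$ is anti-invariant, $\rho$ exchanges the branches of any node that it fixes. So the toric rank of $P$ is the number of $\rho$-orbits of nodes. The equation allows at most one fixed node if $g=3$, and none if $g=4$. A Prym curve with two orbits of nodes therefore has $g$ nodes and is rational.

\subsection{Rational curves}
Put
\[
\Xi=\{0,\infty,\pm1,\pm2\}\ \text{ if }g=3,\qquad \Xi=\{0,\infty,\pm1,\pm2,\pm\tfrac12\}\ \text{ if }g=4.
\]
These $2g$ points are distinct modulo $p$, and $\Xi$ is stable under $\xi\mapsto c/\xi$.

\begin{Lemma}\label{lm:rat}
There is an $R$-morphism $\nu:\PP^1\to\PP$ such that $\nu(\xi)$ is nodal if and only if $\xi\notin\Xi$. Every rational Prym curve equals $\nu(\pm r_1/r_2)$, where $r_1,r_2$ are residues of $\omega$ at the two orbits of nodes. For $g=3$, $r_1$ is taken at the fixed node.
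\end{Lemma}

\begin{proof}
On a rational Prym curve choose a coordinate $t$ with $z=\infty$ and $\rho(t)=-t$. Then
\[
y=t^3-\alpha t,\qquad x=t^{g+1}-\beta t^{5-g}+(\text{constant})\cdot y^{g-3}.
\]
Conversely, for any $\alpha,\beta$ and the right constant, these functions satisfy an equation $F=0$. Its coefficients are weighted homogeneous polynomials in $\alpha,\beta$, and they all vanish only when $\alpha=\beta=0$.

Let $t',t''$ be the other solutions of $y(\cdot)=y(t)$. Then $\omega=dt/\Pi$, where
\[
\Pi(t)=\frac{x(t)-x(t')}{t-t'}\cdot\frac{x(t)-x(t'')}{t-t''}
\]
is monic of degree $2g$. As $\Pi$ generates the conductor, the curve is nodal exactly when $\Pi$ has simple roots. With $\delta=t-t'$ we have $3(t+t')^2=4\alpha-\delta^2$ and $3tt'=\alpha-\delta^2$. The first factor of $\Pi$ becomes
\[
\tfrac13(t+t')(\delta^2+2\alpha-3\beta)\quad(g=3),\qquad -\tfrac19(\delta^4-5\alpha\delta^2+9\beta-5\alpha^2)\quad(g=4).
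\]
We define $\nu(v/u)$ by
\[
\alpha=u^2,\ \ 3\beta=2u^2+v^2\quad(g=3),\qquad 5\alpha=u^2+v^2,\ \ 9\beta=u^2v^2+5\alpha^2\quad(g=4).
\]

For a given $\delta$ consider the four numbers $(\pm\sigma\pm\delta)/2$, where $3\sigma^2=4\alpha-\delta^2$. They are distinct if and only if $\delta(\alpha-\delta^2)(4\alpha-\delta^2)\neq0$. At each of them, $27y^2=(\alpha-\delta^2)^2(4\alpha-\delta^2)$.

If $g=3$, the roots of $\Pi$ are these numbers for $\delta=v$, together with $\pm u$, where $y=0$. They are distinct exactly when $v/u\notin\Xi$.

If $g=4$, the roots are the two quadruples for $\delta=u$ and $\delta=v$. Each consists of distinct numbers exactly when $uv(4u^2-v^2)(4v^2-u^2)\neq0$. The two values of $y^2$ then have ratio $(4u^2-v^2)/(4v^2-u^2)$, so the quadruples meet exactly when $u^2=v^2$. This again gives $\Xi$.

Finally, the residue theorem for $t\omega$ reads
\begin{equation}\label{eq:res}
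r_1u+r_2v=0.\qedhere
\end{equation}
\end{proof}

\subsection{Singular eigenforms}

\begin{Lemma}\label{lm:sing}
Let $X$ be a singular Prym curve over an algebraically closed field $\kappa$ over $R$. Suppose that $\Ord_D$ embeds in $\End(P)$ and that $\omega$ is an eigenform.
\begin{enumerate}
\item If there is one orbit of nodes, then $D=d^2$. If moreover $d\neq0$ in $\kappa$, then $\omega$ is a multiple of $d\phi/\phi$, where $\phi$ is a tame cover of $\PP^1$ by the normalization, branched only over $0,1,\infty$. If a node with branches $b,b'$ is not fixed by $\rho$, one can take $\operatorname{div}\phi=d(b-b'-\rho b+\rho b')$.
\item If $p^2\nmid D$, then $\tau$ is not scalar on $\Omega^-$.
\item If $\kappa\supset k$ and $\tau$ is not scalar on $\Omega^-$, then $X$ is defined over $k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that there is one orbit, so that $P$ is an extension of an elliptic curve $E$ by $\Gm$. Then $\tau$ acts on $\Gm$ by an integer $d$ with $d^2=D$. The element $T=(d+\tau)/2$ satisfies $T^2=dT$, so it acts on $E$ by $0$ or $d$. In the second case $0=(T-d)^2=-d(T-d)$, which is impossible. Hence $T$ is a character $P\to\Gm$, and $\tau$ is diagonal on $\Omega^-$ with eigenvalues $\pm d$. This gives (2), and shows that the hypothesis of (3) means $d\neq0$ in $\kappa$.

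Assume $d\neq0$ in $\kappa$. Then $\omega=T^*\omega/d$ is a multiple of $dT/T$. Let $\phi$ be the composite of $T$ with $b\mapsto[b-\rho b]$, a unit on the smooth locus of $X$. Then $d\phi/\phi$ is a non-zero multiple of $\omega$. So the zeros and poles of $\phi$ have orders invertible in $\kappa$. The only other ramification point is $z$, where $\phi=1$, and it is tame because $2g-2<p$.

If a node is not fixed, $1-\rho$ maps its cocharacter in $\operatorname{Pic}^0X$ to a generator of the cocharacters of $P$. Hence $\phi$ has order $\pm d$ on its branches. This proves (1), and (3) follows from (Q4).

If there are two orbits, $P$ is a torus and $\tau$ is an integer matrix of trace $0$ and determinant $-D$. It is scalar modulo $p$ only if $p^2\mid D$. If it is not scalar in characteristic $p$, its eigenlines are defined over $\F_{p^2}$. Then $r_1/r_2\in\F_{p^2}$, and Lemma~\ref{lm:rat} applies.
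\end{proof}

\section{Deformations}

For a smooth Prym curve put $H=H^1_{dR}(X)^-=H^1_{dR}(P)$. It is symplectic of rank four, and $\Omega^-$ is Lagrangian. The following lemma replaces period coordinates.

\begin{Lemma}\label{lm:period}
At each geometric point of $\M$, the map $v\mapsto\nabla_v\omega$ is an isomorphism from the relative tangent space onto $H/L$.
\end{Lemma}

\begin{proof}
Both spaces have dimension three. Consider a first order deformation in the kernel. After rescaling the deformed form, we may assume $\nabla_v\omega=0$.

Trivialize the deformation of $(X,z)$ over affine open sets $U_i$. The transitions are vector fields $v_{ij}$ vanishing at $z$. The deformed form is $\omega+\epsilon\eta_i$, where $\eta_i$ vanishes to order at least $2g-2$ at $z$. The class $\nabla_v\omega$ is represented by the cocycle $(\omega(v_{ij}),\eta_i)$. So there are functions $f_i$ with $\eta_i=df_i$ and $\omega(v_{ij})=f_i-f_j$.

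Subtracting a common constant, we arrange $f_i(z)=0$. Since $p>2g-2$, the function $f_i$ then vanishes to order at least $2g-1$ at $z$. Thus $f_i=\omega(v_i)$ for a regular vector field $v_i$ vanishing at $z$, and $v_{ij}=v_i-v_j$. The deformation is trivial.
\end{proof}

\begin{Theorem}\label{th:smooth}
For every $D$, the stack $\W$ is smooth over $R$ of relative dimension one. The sheaf $V=\ker(\tau-\mu)=\operatorname{im}(\tau+\mu)$ is a rank two subbundle of $H$. There is an isomorphism
\[
\eta:L^{\otimes2}\to\Omega^1_{\W/R},\qquad \eta(\omega^2)=\langle\zeta,\nabla\omega\rangle\quad\text{whenever }\ \omega=(\tau+\mu)\zeta.
\]
\end{Theorem}

\begin{proof}
On the generic fibre this follows from period coordinates, so we work at a $k$-point. There $\tau$ is not scalar on $H$. Otherwise it would be zero, having trace zero. It would then kill $P[p]$ by (Q2), contradicting properness.

A self-adjoint operator on a symplectic space has even rank. The operators $\tau\pm\mu$ are non-zero with product zero, so both have rank two. The periodic complex which they define is exact over $k$, hence split exact on every deformation. This proves the assertion about $V$.

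Let $A'\to A$ be a small extension of Artin local $R$-algebras, and take a point of $\W(A)$. The value $H'$ of its crystal on $A'$ carries $\tau$, hence a rank two summand $V'$. A lift of the point to $\M(A')$ gives a line $L'\subset H'$ lifting $L$. The lifts and the lines form torsors, and Lemma~\ref{lm:period} shows that this correspondence is bijective.

A lift comes from $\W(A')$ if and only if $L'\subset V'$. Necessity is clear. Conversely, if $L'\subset V'$, the alternating form $\langle\tau\cdot,\cdot\rangle$ vanishes on the lifted Lagrangian $\Omega^-$, which has rank two and contains $L'$. So $\tau$ preserves the Hodge filtration, and the real multiplication lifts by (Q2).

The lifts to $\W(A')$ thus correspond to the lines of $V'$ lifting $L$. This proves smoothness, and shows that $\nabla$ identifies the tangent bundle with $\operatorname{Hom}(L,V/L)$. The formula $[(\tau+\mu)\zeta,v]=\langle\zeta,v\rangle$ defines a perfect alternating pairing on $V$. It identifies $V/L$ with $L^{-1}$, which gives $\eta$.
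\end{proof}

In particular every connected component of $\W$ meets the generic fibre. For $g=3$ and odd $D$, the spin is therefore defined and locally constant on all of $\W$, because the kernel of the polarization is \'etale.

\section{Prototypes modulo \texorpdfstring{$p$}{p}}

By Section~\ref{ss:cusps} and Lemma~\ref{lm:rat}, the limit at a cusp with $g$ cylinders is $\nu(\xi)$ or $\nu(c/\xi)$. Its reduction is nodal if and only if $\xi\bmod\pp\notin\Xi$.

\begin{Lemma}\label{lm:good}
If $p$ is good, every cusp with $g$ cylinders has nodal reduction.
\end{Lemma}

\begin{proof}
The number $\xi$ is the positive root of $Q(X)=wX^2-eX-ch$. If it reduces to $0$ or $\infty$, then $p$ divides $4cwh=D-e^2$, so $p$ is bad.

Suppose that $\xi$ reduces to another element $x$ of $\Xi$, so that $p\mid Q(x)$. We have
\[
D-(e-2wx)^2=-4wQ(x),\qquad D-(e+2ch/x)^2=4chQ(x)/x^2.
\]
The numbers $2x$ and $2c/x$ are integers, and they are even if $g=3$. If $Q(x)\neq0$, one of the right-hand sides is positive, so $p$ is bad. If $Q(x)=0$, then $x$ is the other root of $Q$, and $\sqrt D=w(\xi-x)$ is an integer divisible by $p$. Again $p$ is bad.
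\end{proof}

To produce cusps we use the set
\[
\Theta=\Big\{\tfrac{\sqrt D-e}2:\ e\in\Z,\ e^2<D,\ e^2\equiv D\bmod4c\Big\}\setminus\{1,2\}.
\]

\begin{Lemma}\label{lm:theta}
Let $\theta\in\Theta$. Every Teichm\"uller curve of $\Omega E_D(2g-2)$ has a cusp with $\xi\in\{\theta,c/\theta\}$ and with $w=1$ or $h=1$.
\end{Lemma}

\begin{proof}
Put $n=(D-e^2)/4c$. The quadruples $(1,n,0,-e)$ and $(n,1,0,e)$ have $\xi=\theta$ and $\xi=c/\theta$ respectively. At least one of them is a prototype, which suffices when the complex locus is connected.

Let $g=3$ and let $D$ be odd. If $\theta<1$ or $\theta>2$, one quadruple gives cusps of both Models $A\pm$. If $1<\theta<2$, both give cusps of Model $B$, with opposite values of $e$. In each case both spins occur, by~\eqref{eq:spin}.
\end{proof}

\section{The boundary in mixed characteristic}\label{sec:bd}

Fix $N\geq3$ prime to $p$. Let $\W_N\to\W$ be the finite \'etale Galois cover parametrizing bases of $\operatorname{Jac}(X)[N]$. It is a scheme. Take a component $C$ of $\W_N\otimes\C$, and enlarge $R$ so that $C$ and its cusps are defined over $K$.

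Let $S$ be the normalization, in the function field of $C$, of the closure of its image in $\PP$. It is finite over $\PP$, and flat and projective over $R$. The fibre $S_K$ is the smooth compactification of $C$, and $S_k$ is connected by Zariski's theorem. If $p^2\nmid D$, the open set $S^\circ=\{\Delta\neq0\}$ is the component of $\W_N$ containing $C$, because that component is normal and finite over the coarse space of $\M$.

\begin{Lemma}\label{lm:nodal}
Let $b\in S(k)$ map to a singular nodal curve. Assume either that $p^2\nmid D$, or that $b$ is the reduction of a cusp with $w=1$ or $h=1$. Then the generic point of every component $\Gamma$ of $S_k$ through $b$ is a smooth curve with an eigenform of discriminant $D$.
\end{Lemma}

\begin{proof}
Some finite normal cover of a neighbourhood of $b$ carries a Prym curve extending the generic one. By (Q1), $\Ord_D$ acts faithfully on all fibres of its Prym variety, and the relation $\tau\omega=\mu\omega$ persists.

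At $b$ the operator $\tau$ is not scalar on $\Omega^-$. In the first case this is Lemma~\ref{lm:sing}(2). In the second case, the character lattice of the torus $P$ is constant along the closure of the cusp, and $T$ has an off-diagonal entry prime to $p$.

So $\tau$ is not scalar at the generic point of $\Gamma$. The curve there is not defined over $k$, since $S\to\PP$ is finite. By Lemma~\ref{lm:sing}(3) it is smooth. The order is saturated at $p$ because $\tau$ is not scalar, and at the other primes by local constancy.
\end{proof}

\begin{Proposition}\label{pr:horiz}
If $p$ is good, every cusp has nodal reduction, and the zero set of $\Delta$ in $S$ is the union of the closures of the cusps.
\end{Proposition}

\begin{proof}
\emph{Step 1.} Let $\Delta'$ be a non-constant weighted homogeneous polynomial which vanishes only at singular curves. Suppose that all cusps on $\{\Delta'=0\}$ have nodal reduction. We claim that $\Delta'$ vanishes on no component of $S_k$.

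A power of $\Delta'$ cuts out an ample Cartier divisor $Z_h+Z_v$ on $S$, with $Z_h$ horizontal and $Z_v$ vertical. By Lemma~\ref{lm:nodal} the two parts are disjoint. So $Z_v$ is Cartier, and $Z_v\cdot\Gamma>0$ for each of its components $\Gamma$.

Suppose $Z_v\neq0$, and let $m$ be the least rational number for which $mS_k-Z_v$ is effective. This divisor omits some component $\Gamma$ of $Z_v$. Then $Z_v\cdot\Gamma\leq mS_k\cdot\Gamma=0$, a contradiction.

By this claim, applied to $\Delta$, it remains to show that all cusps have nodal reduction.

\emph{Step 2.} Lemma~\ref{lm:good} treats the cusps with two orbits of nodes. For the others $D=d^2$, and we take $d>0$. Goodness gives $p>d$ if $g=3$ (take $e=d-2p$), and $p>2d$ if $g=4$ (take $e=d-p$).

If $g=4$, the cover $\phi$ of Lemma~\ref{lm:sing} has degree $2d<p$. If $g=3$ and there is one cylinder, scale $\omega$ as in Section~\ref{ss:cusps}. Then $\phi=\exp(2\pi i\int_z\omega)$ is a three-point cover of degree $d<p$. In both cases (Q4) extends $\phi$ over $R$, and $\rho$ extends by uniqueness of the stable pointed model. Gluing the zeros to the poles gives a Prym curve over $R$ with form $d\phi/\phi$. So the reduction is nodal.

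\emph{Step 3.} There remain the cusps in genus three with two nodes exchanged by $\rho$. Write the equation as
\[
(y^2+\ell)^2=f+\ell^2,\qquad f=x^3+a_2x-a_4,\qquad 2\ell=a_3-a_1x.
\]
The cusps at which $\operatorname{disc}f$ vanishes have a fixed node, and have been treated. By Step 1, all zeros of $\operatorname{disc}f$ on $S$ are nodal. We may therefore assume that our cusp has coefficients in $R$ and that $f$ is separable modulo $\pp$.

We have $f+\ell^2=(x-x_0)^2(x-x_1)$ with $x_0\neq x_1$. The reduction is nodal unless $x_0\equiv x_1$. Put $s=(y^2+\ell)/(x-x_0)$. Then $x=s^2+x_1$, and the normalization is the elliptic curve
\[
E:\quad y^2=G(s)=s(s^2+x_1-x_0)-\ell(s^2+x_1),
\]
on which $\rho=-1$. Since $G(s)G(-s)=-f(s^2+x_1)$, a multiple root of $G$ modulo $\pp$ would give one of $f$. Hence $E$ has good reduction.

The branches $b,b'$ of a node have the same $y$-coordinate and have $s=\pm\sqrt{x_0-x_1}$. By Lemma~\ref{lm:sing}(1), $2d(b-b')=0$ in $E$. Torsion of order prime to $p$ injects under reduction, so $x_0\not\equiv x_1$.
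\end{proof}

\begin{Theorem}\label{th:transfer}
If $p$ is good, then $S_k$ is smooth. Consequently specialization gives a bijection between the irreducible components of $\W_N\otimes\C$ and those of $\W_N\otimes k$, and likewise for $\W$.
\end{Theorem}

\begin{proof}
Let $\gamma$ be the genus of $S_K$ and $n$ the number of cusps. By Proposition~\ref{pr:horiz}, the set $S_k\setminus S^\circ$ consists of at most $n$ points, all nodal. As $S$ is normal and $S^\circ$ is smooth, $S_k$ is reduced. Let $\widetilde S_k$ be its normalization. For $b\in S_k\setminus S^\circ$, let $m_b$ be the number of branches of $S_k$ at $b$, and $\delta_b$ the delta invariant.

The bundle $L^{\otimes120}$ descends to a line bundle $\mathcal L$ on $\PP$. Over $S^\circ$, the map $\eta^{60}$ identifies it with $(\Omega^1)^{\otimes60}$.

Consider a boundary point of $S_K$ or $\widetilde S_k$. After a tame base change, which preserves logarithmic poles, we have a Prym curve over $\kappa[[q]]$. By Lemma~\ref{lm:sing}(2), the operators $\tau\pm\mu$ have rank one on $\Omega^-$ at $q=0$. Hence $\omega=(\tau+\mu)\zeta$ for a section $\zeta$ of $\Omega^-$. By (Q3), $\eta(\omega^2)$ has at most a simple pole.

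On $S_K$ we can take $\zeta=\omega/2\mu$. The residues of $\omega$ are real up to a common factor, so the pole is really present. (This is M\"oller's maximal Higgs property~\cite{Mo}.) The degree of $\mathcal L$ and the arithmetic genus are the same on both fibres. Therefore
\[
2\gamma-2+n=\tfrac1{60}\deg\mathcal L\leq-2\chi(\Ord_{\widetilde S_k})+\sum_bm_b=2\gamma-2+\sum_b(m_b-2\delta_b).
\]
Since $\delta_b\geq m_b-1$, each term of the last sum is at most $1$, with equality only at a smooth point. There are at most $n$ terms, so $S_k$ is smooth. Being connected, it is irreducible. The statement for $\W$ follows by taking the quotient by the Galois group.
\end{proof}

\section{The Cartier operator}\label{sec:cartier}

Work in characteristic $p$, and let $s$ be a parameter at $z$ as in Proposition~\ref{pr:normal}, for instance $x^{-1}y$ if $g=3$ and $xy^{-2}$ if $g=4$. Put
\[
\Psi=\operatorname{res}_z(s^{-p}\omega).
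\]
This depends only on the $1$-jet of $s$. It is a polynomial in the $a_i$ of weight $p-2g+1$.

Let $\mathcal C$ be the Cartier operator of a smooth Prym curve. Then $\Psi=0$ exactly when $\mathcal C\omega$ vanishes at $z$. Since $\mathcal C\omega$ is anti-invariant, this means $\mathcal C\omega\in k\omega$.

\begin{Lemma}\label{lm:psi}\hfill
\begin{enumerate}
\item $\Psi$ vanishes at $\nu(\xi)$ if and only if $\xi\in\PP^1(\F_p)\setminus\Xi$.
\item If $D$ is a square modulo $p$, possibly zero, then $\Psi$ vanishes on $\W_k$.
\item If $D$ is not a square modulo $p$, then $P$ is supersingular at every zero of $\Psi$ on $\W_k$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The pull-back of $\Psi$ is a form of degree $p-2g+1$ in $(u,v)$. For $v/u\notin\Xi$, take $s=1/t$. The residue theorem and~\eqref{eq:res} give
\[
\Psi=-2(r_1u^p+r_2v^p)=2r_1u\,(v^{p-1}-u^{p-1}).
\]
So the form is non-zero and vanishes at the $p+1-2g$ points of $\PP^1(\F_p)\setminus\Xi$. By its degree it has no other zero.

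(2) Here $\mu\in\F_p$, so Verschiebung $\mathcal C:H\to\Omega^-$ commutes with $\tau\pm\mu$. Thus $\mathcal C\omega\in V\cap\Omega^-$, which is $k\omega$ unless $V=\Omega^-$. In the latter case $V=V^\perp=\ker(\tau+\mu)$, so $\mu=0$. Then $\mathcal C\omega\in\mathcal C\tau H\subset\tau\Omega^-=0$.

(3) Here $\mu^p=-\mu$, so $\mathcal C$ exchanges the two eigenlines of $\tau$ in $\Omega^-$. If $\mathcal C\omega\in k\omega$, then $\mathcal C\omega=0$ and $\mathcal C^2=0$ on $\Omega^-$. An abelian surface of $p$-rank zero is supersingular.
\end{proof}

\section{Components of the eigenform locus}\label{sec:comp}

Assume that $p$ is good and that the complex locus is non-empty. By Theorem~\ref{th:transfer}, $\W_k$ has as many components as $\W_\C$. This proves irreducibility if $g=4$ or if $D$ is even.

Now let $g=3$ and let $D$ be odd. Then $\W_k$ has two components $\W^0_k$ and $\W^1_k$, indexed by the spin. Their images in $\M_k$ are closed irreducible curves. To complete the proof of Theorem~\ref{th:3}(2) and (3), we compare these images.

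\subsection{Case $p\mid D$}
Here $\mu=0$ in $k$, so $\tau\mapsto-\tau$ is an involution of $\W_k$ over $\M_k$. It replaces $(1+\tau)/2$ by $1-(1+\tau)/2$, so it changes the spin. The two images coincide.

\subsection{Case $p\nmid D$}
The monodromy group on $N$-torsion is the stabilizer of a component of the level $N$ cover. Apply Theorem~\ref{th:transfer} with $N=2^n$ for all $n\geq2$. In suitable bases of the $2$-adic Tate modules, $\W^0_k$ and $\W^0_\C$ then have the same monodromy group and the same matrices for $\rho$ and $\tau$.

Suppose that the two images coincide. The geometric generic point of $\W^0_k$ then carries a second real multiplication $\tau'$, of the other spin. It commutes with an open subgroup of the monodromy group, hence with the action of some affine pseudo-Anosov map of a complex eigenform.

The dilatation of this map and its inverse are simple eigenvalues~\cite[Theorem 5.3]{Mc1}, and their eigenvectors span an eigenplane of $\tau$. So $\tau'$ preserves this plane and its orthogonal complement. Being self-adjoint, it is scalar on each. Hence $\tau'=\pm\tau$. As $\tau'\omega=\mu\omega\neq0$, we get $\tau'=\tau$, a contradiction. So there are two irreducible components.

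\subsection{Intersection of the two components}
Let $\Lambda$ be the lattice of self-adjoint endomorphisms of $P$ of trace zero. By the Cayley--Hamilton theorem for the Pfaffian, the square of each $\sigma\in\Lambda$ is an integer. The quadratic form $\sigma\mapsto\sigma^2$ is positive definite, by positivity of the Rosati involution.

At a common point of the two images we have $\tau\neq\tau'$ with $\tau\omega=\tau'\omega$. Then $\sigma=(\tau-\tau')/2$ lies in $\Lambda$, and $0<\sigma^2\leq D$ by the triangle inequality. Since $\sigma\omega=0$, we have $p\mid\sigma^2$. So the images are disjoint when $p>D$.

Now fix $p\geq7$. If $D\geq p^2$ is a square modulo $p$, then $p$ is bad. We may therefore assume that $D$ is not a square modulo $p$.

The polynomial $\Psi$ has positive weight, so it vanishes somewhere on the complete curve $S_k$. The boundary points of $S_k$ map to points $\nu(\xi)$ with $\xi\notin\PP^1(\F_p)$, because the polynomials $Q$ of Lemma~\ref{lm:good} have discriminant $D$. By Lemma~\ref{lm:psi}, $\W_k$ therefore contains a supersingular point.

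At this point $\Lambda$ has rank five. It belongs to a finite list of lattices depending only on $p$. Indeed, $P$ is the quotient of a fixed surface $E^2$ by a subgroup of order at most $p$~\cite{Oo}, and $E^2$ has finitely many classes of polarizations of each degree~\cite{NN}.

The vector $\tau\in\Lambda$ is primitive, by properness and because $D$ is odd. Consider the conditions
\[
\tau'^2=D,\qquad \tau'\equiv\tau\bmod p\Lambda,\qquad \tau'\equiv-\tau\bmod4\Lambda .
\]
Over each $\Z_\ell$, one of $\pm\tau$ is a primitive solution. By (Q5) there is a primitive solution in $\Lambda$ once $D$ exceeds a bound depending only on $p$.

The last congruence shows that $(1+\tau')/2$ is an endomorphism and that the spin is reversed. Primitivity gives properness, and the first congruence gives $\tau'\omega=\mu\omega$. So our point lies on both images.\qed

\section{Existence and bad primes}\label{sec:exist}

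\subsection{Non-emptiness}\label{ss:nonempty}
We prove Theorem~\ref{th:3}(1) and the first assertion of Theorem~\ref{th:4}. If the complex locus is empty, so is $\W_k$, by Theorem~\ref{th:smooth}. Assume that the complex locus is non-empty. For good $p$, Theorem~\ref{th:transfer} shows that $\W_k$ is non-empty.

If $p=2g-1$, then $\Psi$ is a non-zero constant by Lemma~\ref{lm:psi}(1). By part (2) of that lemma, $\W_k$ is empty when $D$ is a square modulo $p$. Otherwise $p$ is good. This settles $p=2g-1$.

Let $p>2g-1$ be bad. By Lemmas~\ref{lm:theta} and~\ref{lm:nodal}, it suffices to find $\theta\in\Theta$ whose reduction is not in $\Xi$.

If $D=d^2$, take $\theta=4$ for $g=3$, where $d\geq5$, and $\theta=3$ for $g=4$, where $d\geq4$. Otherwise $\Theta$ is an arithmetic progression centred at $\sqrt D/2$, say with $n$ terms. Suppose that all of them reduce into $\Xi$.
\begin{itemize}
\item \emph{$g=3$, $D$ odd.} Since $D\geq4p\geq28$, we have $n\geq6$. The difference is $1$, and $\Xi$ has only five finite elements. This is impossible.
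\item \emph{$g=3$, $D$ even.} The difference is $2$. Three consecutive terms can reduce into $\Xi$ only as $-2,0,2$. So $n\leq2$, or $n=3$ and $p\mid D$. Together with $D\geq4p$, this leaves $p=7$ and $D\in\{28,56\}$. These two cases are covered by Proposition~\ref{pr:app}.
\item \emph{$g=4$.} Here $D\geq p\geq11$, so $n\geq3$, and the difference is $1$. The reductions must then be consecutive elements of $\{-2,\dots,2\}$. Hence $n\leq5$, so $D\leq36$. Comparing centres gives $\sqrt D\equiv j\bmod\pp$ with $|j|\leq2$ and $j\equiv D\bmod2$. Then $4p\mid D-j^2$, so $D\geq44$, a contradiction.\qed
\end{itemize}

\subsection{Proof of Theorem~\ref{th:bad}}
(1) We first find $\theta\in\Theta$ which reduces into $\Xi$. If $g=3$ and $D=p^2$, take $\theta=p-1$. Otherwise let $e_0$ be an integer as in the definition of a bad prime. Choose its sign so that $\theta_0=(\sqrt D-e_0)/2$ reduces to $0$. If $e_0^2\equiv D\bmod4c$, take $\theta=\theta_0$.

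If not, both integers $e=e_0\pm c$ satisfy this congruence, and at least one of them satisfies $e^2<D$. The corresponding $\theta$ reduces to $\mp c/2\in\Xi$. It is not $1$ or $2$, since otherwise $2\theta_0$ would be a positive multiple of $p$ in $\{2\pm c,4\pm c\}$.

By Lemma~\ref{lm:theta}, the reduction of each Teichm\"uller curve contains a point of $\nu(\Xi)$. There $\Psi\neq0$, by Lemma~\ref{lm:psi}(1). So $\Psi$ has finitely many zeros on any component through this point. But $D$ is a square modulo $p$, so $\Psi$ vanishes at every eigenform of discriminant $D$.

(2) By Proposition~\ref{pr:app}, the curve $\{a_1=a_3=0\}$ gives a component of the locus. Its singular members are not nodal. The argument of Section~\ref{ss:nonempty} gives a component whose closure contains a singular nodal curve. These two components are different.\qed

\appendix
\section{An exceptional family}

\begin{Proposition}\label{pr:app}
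Let $p\geq7$ with $p\equiv3\bmod4$, and let $D\in\{4p,8p\}$. Every smooth curve $y^4=x^3+a_2x-a_4$ over $k$, with the form $dx/y^3$, belongs to $\Omega E_D(4)_k$.
\end{Proposition}

\begin{proof}
The automorphism $\iota:y\mapsto\sqrt{-1}\,y$ acts by a scalar on $\Omega^-=\langle dx/y^3,\,x\,dx/y^3\rangle$. So $\Omega^-$ is an eigenspace of $\iota$ on $H$. By~\cite{Me}, the pair $(P,\iota)$ has no non-trivial deformation over $k$. As the family is connected, all its members have isomorphic polarized Prym surfaces.

The order $\Ord_D=\Z[\sqrt{D/4}]$ is maximal. It therefore suffices to find, on one member, a self-adjoint endomorphism of $P$ of square $D/4$ which kills $\Omega^-$.

Take the Fermat quartic $Y^4=X^4+Z^4$. Over $\F_p$ it is a quotient of the Hermitian curve of degree $p+1$, so its Frobenius $\pi$ satisfies $\pi^2=-p$. The automorphism $\sigma(X:Y:Z)=(Z:Y:-X)$ has square $\rho$, and it commutes with $\pi$ and $\iota$.

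On $P$ we have $\sigma^2=\iota^2=-1$ and $\pi\iota=-\iota\pi$, and all three of $\sigma,\iota,\pi$ are anti-self-adjoint. Hence $\sigma\pi$ and $(1+\iota)\sigma\pi$ are self-adjoint, with squares $p$ and $2p$. They kill $\Omega^-$ because $\pi$ does.
\end{proof}

\end{document}
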